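\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\Cyc}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A Short Proof of the Basis Theorem for\\ Algebras with the Identity $x^3=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lopatin found a basis of words for the relatively free associative
algebra with the identity $x^3=0$ over any infinite field. A
self-contained proof of his theorem is given. It uses neither a
computer nor the composition method.
\end{abstract}

\section{Introduction}

Throughout, $K$ is an infinite field and $p\geq0$ is its
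characteristic. We write $N_{3,d}$ for the quotient of the free
non-unitary associative $K$-algebra on $x_1,\ldots,x_d$ by the ideal
generated by all cubes. This algebra is graded by multidegrees.

For $p=0$ the module structure of its homogeneous components was
studied in~\cite{VD}. Its nilpotency degree was found in~\cite{L1},
up to an error of $1$ when $p=3$ and $d$ is odd. Lopatin~\cite{L2}
then gave a basis of words in every multidegree and every
characteristic. For $p=2,3$ he reduces the multilinear components to
the case $d\leq10$ by the composition method and treats that case on
a computer. For the other $p$ he also solves several linear systems
on a computer. Later Dotsenko~\cite{Dot} described the multilinear
components for $p=3$ without a computer, by comparing two infinite
Gr\"obner bases of operads.

In this article the whole of Lopatin's theorem
\cite[Propositions~1,~2 and Theorems~1--3]{L2} is proved by hand, with
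the same basis words (see Propositions~\ref{small},~\ref{p0} and
Theorems~\ref{p2},~\ref{p3}). In particular, for $d\geq2$ the
nilpotency degree of $N_{3,d}$ is
$$
\begin{array}{ll}
6,&\mbox{if } p=0\mbox{ or }p>3,\\
\max\{6,d+3\},&\mbox{if } p=2,\\
3d+1,&\mbox{if } p=3.
\end{array}
$$
In~\cite{L2} the bases are applied to invariants of $3\times3$
matrices. That application is not reconsidered here.

The proof rests on two lemmas. For $p\neq3$, passing to cyclic words
allows one to remove a letter of degree two, at the price of the
additional identity $ay^2b=0$ (Lemma~\ref{cut}). Modulo that identity
a multilinear word is determined up to sign by its first and last
letters. For $p=3$, everything reduces to showing that one product of
commutators is non-zero. This is done by an explicit linear map, which
exists because every permutation of $\mathbb F_3$ is affine
(Lemma~\ref{nonzero}).

No earlier result is assumed, but several ideas are borrowed.
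Identities \eqref{basic}, \eqref{sas}, \eqref{turn} and \eqref{move}
come from~\cite{L1,L2}. So do the forms $\phi_{ij}$ and the elements
$n_{ij}$ used for $p=2$, and the erasure of letters used for $p=3$.
Lemma~\ref{cut} is a cyclic and more general form of
\cite[Lemma~2]{L2}, suggested by the familiar link between nil
algebras and traces. The use of the Engel identity for $p=3$ goes back
to~\cite{DZ}. The calculation in Lemma~\ref{comm} is standard
(compare~\cite{KKS}), and a multilinear version of the basis in
Proposition~\ref{types} is in~\cite{Dot}. The products of commutators
in Lemma~\ref{nonzero} also appear in~\cite{DK}, as torsion elements
of a Lie nilpotent ring.

\section{Preliminaries}

Let $N$ be the relatively free algebra with the identity $x^3=0$ on
the letters $x_0,x_1,x_2,\ldots$ For $\De=(\de_1,\ldots,\de_d)$ let
$N(\De)=N_{3,d}(\De)$ be its component of multidegree $\De$ in
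$x_1,\ldots,x_d$. Repeated entries of $\De$ are written as powers,
as in $3^r2^s1^l$. Identities may be linearized, since $K$ is infinite.

Words denoted by $u,v$, with or without indices, may be empty. Other
words are non-empty unless the contrary is said. We abbreviate
$x_2x_1^2x_3$ to $\w{2113}$, and so on. For a word $a$ and a set of
words $B$, the set $a*B$ is formed as follows: rename the letters
$x_1,x_2,\ldots$ of $B$, in order, to the letters $x_i$ ($i\geq1$)
absent from $a$, and multiply by $a$ on the left. Put $a\circ b=ab+ba$,
$[a,b]=ab-ba$ and $[a,b,c]=[[a,b],c]$.

The defining ideal of $N$ is spanned by $ua^3v$, $uT_2(a,b)v$ and
$uT_3(a,b,c)v$, where $a,b,c,u,v$ are words and
$$T_2(a,b)=a^2b+aba+ba^2,\qquad
T_3(a,b,c)=abc+acb+bac+bca+cab+cba.$$
For $p\neq3$ the cubes may be omitted, as $T_2(a,a)=3a^3$. From
$T_2=0$ we get
\begin{equation}\label{basic}
xax=-x^2a-ax^2,\qquad xax^2=-x^2ax,\qquad x^2ax^2=0.
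\end{equation}
Thus a word of degree $2$ in a letter $x$ is a combination of words
$ux^2v$. This rewriting never splits the square of another letter. A
word of degree $3$ in $x$ is a combination of words $ux^2axv$, and a
word of larger degree in $x$ is zero. From now on we may assume that
$3\geq\de_1\geq\cdots\geq\de_d\geq1$.

Let $S$ be the linear span of all squares in $N$. It contains every
$a\circ b$, and hence it contains
\begin{equation}\label{two}
2abc=a\circ bc-b\circ ca+c\circ ab.
\end{equation}

\section{Auxiliary results}

Until Section~\ref{sec3} we assume that $p\neq3$. By~\eqref{basic},
\begin{align*}
(xyx)ay&=-x^2yay-yx^2ay=x^2y^2a+y^2x^2a+2x^2ay^2,\\
x(yxay)&=-xy^2xa-x^2ay^2=x^2y^2a+y^2x^2a-x^2ay^2.
\end{align*}
So $x^2ay^2=0$, that is,
\begin{equation}\label{sas}
sas'=0\qquad(s,s'\in S,\ a\in N).
\end{equation}
In particular, $N(\De)=0$ if $\de_1=\de_2=\de_3=2$.

Let $M=N/NSN$. This is the relatively free algebra with the identities
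$x^3=0$ and $ay^2b=0$. It agrees with $N$ in degrees at most $3$.

Write $\LA w\RA$ for the word $w$ taken up to rotation. Let $\Cyc$ be
the space spanned by these cyclic words, modulo the \emph{relations}
$$\LA T_3(a,b,c)e\RA,\qquad \LA T_2(a,b)e\RA.$$
We call the words $a,b,c,e$ \emph{arcs}. The arc $a$ of the second
relation is \emph{double}, and all other arcs are \emph{simple}. Each
relation is symmetric in its simple arcs. So a letter that occurs only
once may be assumed to lie in $e$, and cutting the cyclic words at
that letter gives exactly the defining relations of $N$. Therefore
$w\mapsto\LA x_0w\RA$ identifies $N(\De)$ with a component of $\Cyc$.

\begin{lemma}\label{cut}
Let $\Gamma$ be a non-zero multidegree in letters other than $x$. Then
$w\mapsto\LA x^2w\RA$ is an isomorphism $M(\Gamma)\to\Cyc(2,\Gamma)$.
Consequently, if $\de_1=2$, then
$$\mu:ux_1^2v\mapsto vx_0u$$
is an isomorphism of $N(\De)$ onto the component of $M$ of multidegree
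$(1,\de_2,\ldots,\de_d)$ in $x_0,x_2,\ldots,x_d$.
\end{lemma}
\begin{proof}
The map is well defined by~\eqref{sas} and surjective
by~\eqref{basic}. On cyclic words of degree two in $x$ define linear
maps with values in $M$ by
$$\alpha\LA xuxv\RA=uv+vu,\qquad \beta\LA x^2w\RA=w,\qquad
\beta\LA xaxb\RA=0.$$
Then $(3\beta-\alpha)\LA x^2w\RA=w$. So it suffices to show that
$\alpha R=3\beta R$ for every relation $R$.

The map $\alpha$ erases one $x$, in both possible ways, and cuts at the
other. Erasing $x$ from an arc of length greater than one leaves a
relation. (For a double arc $a$ the two erasures together replace
$T_2(a,b)$ by $T_3(a,a',b)$, where $a'$ is the shortened arc.) Hence
only arcs equal to $x$ contribute to $\alpha R$. There are three cases.

1. Both letters $x$ lie in one simple arc. Then $\alpha R=\beta R=0$.

2. They lie in the double arc $a$. If $a\neq x$, they are never
adjacent, and $\alpha R=\beta R=0$. If $a=x$, then
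$\alpha R=3\,b\circ e$ and $\beta R=b\circ e$.

3. They lie in two simple arcs, which we name $a,b$. Put $s=c\circ e$
if the remaining arcs are $c,e$, and $s=c^2$ if a double arc $c$
remains. The terms of $R$ in which $b$ directly follows $a$ add up to
$\LA abs\RA$, and erasing the arc $a$ from $R$ gives $3\LA bs\RA$.
If $a,b\neq x$, then $\alpha R=0$, and $\beta R=0$ because $NSN$
vanishes in $M$. If $a=x$ and $b=uxv\neq x$, then $\alpha R=3vsu$ and
$\beta R=vsu$; both are zero unless $u$ or $v$ is empty. If $a=b=x$,
then $\alpha R=6s$ and $\beta R=2s$.
\end{proof}

For letters $a,b,c$ we have
$\mu(ax_1^2bc+cax_1^2b)=b(c\circ x_0)a=0$. Therefore
\begin{equation}\label{turn}
asbc+casb=0\qquad(s\in S,\ a,b,c\in N).
\end{equation}

In $M$ the inner letters of a word anticommute. So for a multilinear
word $w$ in a fixed set of letters, the element $m_{ij}=\sgn(w)\,w$ of
$M$ depends only on the first letter $x_i$ and the last letter $x_j$.
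Here $\sgn(w)$ is the sign of $w$ as a permutation.

\begin{lemma}\label{four}
The multilinear component of $M$ in four letters has generators
$m_{ij}$ and defining relations
\begin{equation}\label{m}
m_{il}-m_{ik}+m_{kj}-m_{lj}+m_{kl}-m_{lk}=0
\qquad(i,j,k,l\mbox{ distinct}).
\end{equation}
It carries a linear form $\sigma$ equal to $1$ on every $m_{ij}$. For
each directed triangle $a\to b\to c\to a$ on the indices, it carries a
form $\tau_{abc}$ equal to $1$ on $m_{ab},m_{bc},m_{ca}$ and to $0$ on
the other generators.
\end{lemma}
\begin{proof}
The elements $x_iT_3(x_j,x_k,x_l)$ and $T_3(x_j,x_k,x_l)x_i$ vanish as
soon as inner letters anticommute. The only other relations are
$T_3(x_ix_j,x_k,x_l)=0$, and these are~\eqref{m}. A directed triangle
meets either no term of~\eqref{m} or two terms of opposite signs.
\end{proof}

\begin{lemma}\label{three}
Let $\de_1=3$ and $x=x_1$.

1. The words $x^2ax$ span $N(\De)$. If $\deg a\geq3$, then the letters
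of $a$ anticommute in $x^2ax$, and $x^2ax=0$ when one of them is
repeated.

2. For a new letter $t$ there is a linear map $\nu:N(\De)\to M$ with
$$\nu(x^2ax)=atx_0-tax_0-ax_0t-2x_0ta.$$
\end{lemma}
\begin{proof}
1. By \eqref{basic} and \eqref{sas}, $x^2axb=-x^2abx$ and
$bx^2ax=-bxax^2=xbax^2=-x^2bax$. This gives the first claim. The
second follows from $x^2bs=0$, $sbx^2=0$ ($s\in S$) and
$x^2ax=-xax^2$.

2. Partial linearization takes $x^2ax$ to
$x^2at+(x\circ t)ax=x^2at-x^2ta-tx^2a-2tax^2$. Apply $\mu$.
\end{proof}

\section{The case of $p\neq3$, $d\leq3$}

\begin{prop}\label{small}
Let $p\neq3$ and $d\leq3$. Each set $B_\De$ below is a basis for
$N(\De)$, and all other components are zero:
$$
\begin{array}{l}
B_1=\{\w{1}\},\quad B_2=\{\w{11}\},\quad B_{1^2}=\{\w{12},\w{21}\},
\quad B_{21}=\{\w{112},\w{211}\},\\
B_{1^3}=\{\w{123},\w{132},\w{213},\w{231},\w{312}\},\\
B_{21^2}=\{\w{1123},\w{1132},\w{2113},\w{2311},\w{3211}\},\\
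B_{2^2}=\{\w{1122},\w{2211}\},\quad
B_{2^21}=\{\w{11223},\w{22113},\w{31122}\},\\
B_{31}=\{\w{1121}\},\quad B_{31^2}=\{\w{11231},\w{11321}\},\quad
B_{32}=\{\w{11221}\}.
\end{array}
$$
\end{prop}
\begin{proof}
A component of degree at most $3$ has at most one defining relation,
and the claim is clear. The map $\mu$ reduces $21^2$ and $2^2$ to
degree $3$. In particular, for letters $y,a,b$ the only linear relation
between the six products of $y^2,a,b$ is that their sum is zero.

In the same multidegree $NSN$ is spanned by $ay^2b$ and $by^2a$, since
$$y(y\circ a)b=a(b\circ y)y=-ay^2b,\qquad y(a\circ b)y=ay^2b+by^2a.$$
So any three of the other four products form a basis in $M$. The set
$\mu(B_{2^21})$ is such a triple. We have seen that $N(2^3)=0$.

Let $\de_1=3$. By Lemma~\ref{three} the listed words span and the other
components vanish. The form of the triangle $y\to t\to z\to y$ equals
$\pm1$ on $\nu(x^2yzx)$ and $0$ on $\nu(x^2zyx)$. By symmetry,
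$B_{31^2}$ is independent. It follows that $x^2yx\neq0$ in $N$. In the
multidegree of $x^2yx$ the ideal $NSN$ is spanned by $x^3y$, $yx^3$ and
$x(x\circ y)x$, which are all zero. So $x^2yx\neq0$ in $M$, and
Lemma~\ref{cut} gives $N(3,2)\neq0$.
\end{proof}

\section{Multilinear components for $p\neq3$}

Put $z=x_1$. The sign $\equiv$ denotes congruence modulo the right
ideal $zN$, and $Q_d$ denotes the image of $N(1^d)$ in $N/zN$. The
\emph{depth} of a multilinear word $uzv$ is $\deg u$. Expanding
$u_1T_3(a,b,u_2z)v$, we see that the letters preceding $z$ anticommute
modulo words of smaller depth. From $T_3(a,b,zv)=0$ we get
\begin{equation}\label{A}
(a\circ b)zv\equiv-azvb-bzva.
\end{equation}
Multiply this by $c$ on the right, and subtract the same congruence
with $vc$ in place of $v$. The result is
\begin{equation}\label{B}
azv[b,c]\equiv-bzv[a,c].
\end{equation}

\begin{lemma}\label{Q4}
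The words $\w{2134}$, $\w{2143}$, $\w{2314}$, $\w{2341}$, $\w{2413}$,
$\w{3124}$, $\w{4123}$ span $Q_4$. If $p\neq2$, then $\w{4123}$ may be
replaced by $\w{3412}$.
\end{lemma}
\begin{proof}
Sort the letters preceding $z$, and eliminate $\w{3142}$ and $\w{4132}$
by~\eqref{B}. The eight words named in the lemma remain. By
\eqref{two}, \eqref{A} and \eqref{B},
\begin{gather*}
2\cdot\w{2341}\equiv-(\w{2134}+\w{3412})+(\w{3142}+\w{4213})
-(\w{4123}+\w{2314}),\\
\w{3142}\equiv\w{3124}+\w{2134}-\w{2143},\qquad
\w{4213}\equiv-\w{2413}-\w{2143}-\w{4123}.
\end{gather*}
Hence
$2\,(\w{4123}+\w{2341}+\w{2143})+\w{3412}+\w{2314}+\w{2413}
-\w{3124}\equiv0$, which proves both claims.
\end{proof}

\begin{lemma}\label{Qd}
1. If $p=2$ and $d\geq5$, then $\dim Q_d\leq2(d-1)$.

2. If $p\neq2$, then $\w{23145}$, $\w{23415}$, $\w{23514}$ form a basis
for $Q_5$.
\end{lemma}
\begin{proof}
Let $d\geq5$, and let $H\subset Q_d$ be spanned by the words of
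depth~$1$. By \eqref{turn} and \eqref{sas}, $azvsb\equiv0$ and
$azbs\equiv0$ for $s\in S$. So in a word of depth $1$ the letters
following $z$ anticommute. Now \eqref{B} gives
$$abzu[c,e]v\equiv-czu[ab,e]v\equiv0$$
for letters $a,b,c,e$. Thus the class $g_{ab}$ of a word $abzv$ of
depth $2$ does not depend on the order of the letters of $v$.

Identity \eqref{turn} with $s=z\circ c$ gives, for any words $a,b,c,e$,
\begin{equation}\label{E}
abcze=-abzce-bczea-bzcea.
\end{equation}
Take $a,b,c$ to be letters, and compute $(a\circ bc)ze$ once
by~\eqref{E} and once by~\eqref{A}. We obtain
\begin{equation}\label{G}
g_{ab}+g_{bc}+g_{ca}\equiv azebc-bzcea-czaeb\in H.
\end{equation}
Also $g_{ab}+g_{ba}\in H$ by~\eqref{A}. So modulo $H$ all $g_{ab}$ are
combinations of the $d-2$ elements with $a=x_2$.

1. We have $\dim H\leq d-1$. Words of depth $2$ add at most $d-2$ to
the dimension. Words of depths $3,\ldots,d-2$ add nothing,
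by~\eqref{E}. Words of depth $d-1$ add at most $1$.

2. Let $a,b,c,e$ be the letters other than $z$. By~\eqref{B}, the class
$h$ of $azbce$ is skew-symmetric in all four of them. The right-hand
side of~\eqref{G} is therefore $3h$. Take the alternating sum
of~\eqref{G} over all permutations of $a,b,c,e$. Each term on the left
is symmetric in two letters, so $72h=0$ and $H=0$.

Now $g_{ab}=-g_{ba}$, $g_{ab}+g_{bc}=g_{ac}$ and $abcze\equiv g_{ca}$.
Words of depth $4$ reduce to smaller depth by \eqref{two}
and~\eqref{A}. Hence the three given words span $Q_5$. Moreover, the
relations between the $g_{ab}$ show that $Q_5$ is a quotient of the
$S_4$-module of vectors in $K^4$ with sum zero. That module is
irreducible of dimension $3$, so it remains to see that $Q_5\neq0$.
Identify $x_2,x_3,x_4$. Then $N(1^5)$ maps onto a copy of $N(31^2)$,
which has dimension $2$. The words beginning with $z$ map into a space
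of dimension at most $\dim N(3,1)=1$.
\end{proof}

\section{The case of $p=0$ or $p>3$}

\begin{prop}\label{p0}
Let $p=0$ or $p>3$. All components of degree at least $6$ are zero.
The remaining components with $d\geq4$ have the bases
\begin{align*}
B_{21^3}&=\{\w{11234},\w{11324},\w{11423},\w{21134},\w{21143},
\w{23114},\w{24113}\},\\
B_{1^4}&=x_1*B_{1^3}\cup\{\w{2134},\w{2143},\w{2314},\w{2341},
\w{2413},\w{3124},\w{3412}\},\\
B_{1^5}&=x_1*B_{1^4}\cup\{\w{23145},\w{23415},\w{23514}\}.
\end{align*}
\end{prop}
\begin{proof}
By~\eqref{two}, $M^5=0$. So $N(21^4)=0$ by Lemma~\ref{cut}, and
linearization shows that $x_1\cdots x_6$ is skew-symmetric. Then
$0=T_3(x_1x_2,x_3x_4,x_5x_6)=6x_1\cdots x_6$.

\smallskip\noindent\textbf{Multidegree $21^3$.}
Up to signs, $\mu(B_{21^3})$ consists of
\begin{equation}\label{seven}
m_{20},\ m_{30},\ m_{40},\ m_{32},\ m_{42},\ m_{43},\ m_{34}.
\end{equation}
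Modulo these, relation~\eqref{m} for $(i,j,k,l)=(4,0,2,3)$,
$(4,2,0,3)$, $(2,4,0,3)$ reads
$$m_{23}=0,\qquad m_{02}+m_{03}=0,\qquad m_{23}+m_{03}+m_{04}=0.$$
Interchanging $3$ and $4$ gives $m_{24}=0$ and $m_{02}+m_{04}=0$. So
the elements~\eqref{seven} span.

There are eight directed triangles, and each directed edge lies in
exactly two. In a linear dependence between the forms $\tau$, two
triangles with a common directed edge thus have opposite coefficients.
Any two triangles are joined by a chain of such pairs, since any vertex
may be replaced by the missing one. So the forms span a space of
dimension at least $7$, and \eqref{seven} is a basis.

\smallskip\noindent\textbf{Multidegree $1^4$.}
The twelve words span by Lemma~\ref{Q4}. The corresponding component of
$\Cyc$ is given by $24$ cyclic words and $20$ relations $R_{ij}$, where
$R_{ij}$ is the sum of the cyclic words in which $x_j$ directly follows
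$x_i$. The arrays $(\alpha_i+\beta_j)_{i\neq j}$ form a space of
dimension $9$, and $\sum(\alpha_i+\beta_j)R_{ij}$ is always a multiple
of the sum of all $24$ words. So the relations have rank at most
$20-8$, and $\dim N(1^4)\geq12$.

\smallskip\noindent\textbf{Multidegree $1^5$.}
By Lemma~\ref{Qd} it suffices to show that left multiplication by a new
letter $y$ is injective on $N(1^4)$. It is injective on $N(21^2)$.
Indeed, up to signs $\mu(x_4B_{21^2})$ consists of
$m_{24},m_{34},m_{32},m_{03},m_{02}$, and interchanging $0$ and $4$
turns these into five of the elements~\eqref{seven}.

Suppose that $f\in N(1^4)$ and $yf=0$. Then $f$ vanishes whenever two of
its letters are identified. By linearization $f$ is skew-symmetric, so
$f=\gamma\sum_w\sgn(w)\,w$ with $\gamma\in K$. Putting $x_0=y$ in
$\LA x_0yf\RA=0$ and using Lemma~\ref{cut}, we find that $f=0$ in $M$.
Hence $24\gamma=\sigma(f)=0$.
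\end{proof}

\section{The case of $p=2$}

\noindent\textbf{Notation.} Let $d\geq4$. In the following words $v$
stands for the product, in increasing order, of those letters among
$x_1,\ldots,x_d$ that are not displayed:
$$
\begin{array}{lll}
\un{e}_k=x_2\cdots x_k\,x_1v,&
\un{f}=x_2\cdots x_{d-2}\,x_dx_1x_{d-1},&
\un{h}_k=x_kv,\\[2pt]
\un{a}_i=x_1^2x_iv,&
\un{b}_i=vx_ix_1^2,&
\un{c}_{ij}=x_ix_1^2x_jv.
\end{array}
$$

\begin{theo}\label{p2}
Let $p=2$ and $d\geq4$. The non-zero components $N(\De)$ have the bases
\begin{align*}
B_{1^d}&=x_1*B_{1^{d-1}}\cup
\{\un{e}_2,\ldots,\un{e}_d,\ \un{f},\ \un{h}_3,\ldots,\un{h}_d\},\\
B_{21^{d-1}}&=\{\un{a}_2,\ldots,\un{a}_d,\
\un{b}_2,\ldots,\un{b}_d,\ \un{c}_{23}\},\\
B_{2^21^{d-2}}&=\{x_1^2x_2^2x_3\cdots x_d,\ x_2^2x_1^2x_3\cdots x_d\},\\
B_{31^{d-1}}&=\{x_1^2x_2\cdots x_dx_1\},
\end{align*}
except that $B_{1^4}$ also contains $\w{2143}$, and $B_{21^3}$ also
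contains $\un{c}_{32}$.
\end{theo}
\begin{proof}
The other components vanish by \eqref{sas} and Lemma~\ref{three}.

\smallskip\noindent\textbf{Multidegree $1^d$.}
Lemmas \ref{Q4} and \ref{Qd} give $\dim N(1^d)\leq d(d-1)=|B_{1^d}|$.
Put $\phi_{ij}(w)=1$ if $x_j$ directly follows $x_i$ in $\LA x_0w\RA$,
and $\phi_{ij}(w)=0$ otherwise. The value $1$ is taken on $0$, $2$ or
$6$ terms of any relation, so $\phi_{ij}$ is a linear form on $N(1^d)$.
We show by induction that a combination of words of $B_{1^d}$ killed
by all $\phi_{ij}$ is trivial.

The forms $\phi_{0k}$ ($k\geq3$) exclude the words $\un{h}_k$. Then
$\phi_{10}$ excludes $\un{e}_d$, and the $\phi_{k1}$ ($k\geq3$) exclude
$\un{e}_3,\ldots,\un{e}_{d-1},\un{f}$. If $d=4$, the forms $\phi_{32}$,
$\phi_{20}$, $\phi_{24}$, $\phi_{42}$, $\phi_{23}$, $\phi_{34}$,
$\phi_{43}$ exclude in turn the remaining words $\w{1324}$, $\w{1342}$,
$\w{1243}$, $\w{1423}$, $\w{1234}$, $\w{2134}$, $\w{2143}$. If $d\geq5$,
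then $\phi_{21}$ excludes $\un{e}_2$, and only $x_1*B_{1^{d-1}}$ is
left. Regard $x_0x_1$ as one letter and apply the induction hypothesis.

\smallskip\noindent\textbf{Multidegree $21^{d-1}$.}
The map $\mu$ takes $\un{a}_i,\un{b}_i,\un{c}_{ij}$ to
$m_{i0},m_{0i},m_{ji}$. Since $p=2$, expanding $T_3(x_iux_j,x_k,x_l)$
proves~\eqref{m} for all $d\geq4$. Put $n_{ij}=m_{i0}+m_{ij}+m_{0j}$.
For $k=0$ the relation says that $n_{il}=n_{lj}$ for distinct
$i,l,j\geq2$. If $d=4$, every $n_{ij}$ thus equals $n_{23}$ or
$n_{32}$. If $d\geq5$, a fourth index $k\geq2$ gives
$n_{kl}=n_{lj}=n_{il}=n_{lk}$. So either index may be changed, and all
$n_{ij}$ are equal. In both cases $B_{21^{d-1}}$ spans.

Let $F_i$ be the indicator of words with first letter $x_i$, and $L_i$
the indicator of words with last letter $x_i$. They vanish on
$uT_3(a,b,c)v$ and on $a(b\circ c)e$, so they are linear forms on every
multilinear component of $M$. Consider a dependence between the
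elements of $\mu(B_{21^{d-1}})$. If $d=4$, the form $\tau_{234}$
excludes $m_{23}$. Next, $F_2+\cdots+F_d+L_0$ excludes $m_{32}$.
Finally, $F_i$ and $L_i$ exclude $m_{i0}$ and $m_{0i}$.

\smallskip\noindent\textbf{Multidegree $2^21^{d-2}$.}
The image of $\mu$ is spanned by words $x_2^2a$ and $ax_2^2$, where
$\deg a\geq3$. In these words the letters of $a$ commute,
by~\eqref{sas} and the definition of $M$. So the two given words span.
Linearization takes $x_2^2a$ and $ax_2^2$ to $(x_2\circ x_{d+1})a$ and
$a(x_2\circ x_{d+1})$. The forms $F_{d+1}$ and $L_{d+1}$ show that
these are independent.

\smallskip\noindent\textbf{Multidegree $31^{d-1}$.}
The given word spans by Lemma~\ref{three}. With $t=x_{d+1}$, the form
$F_{d+1}\nu$ takes the value $1$ on it.
\end{proof}

\section{The case of $p=3$}\label{sec3}

\noindent\textbf{Notation.} Put $\un{w}=x_1^2x_2^2x_1x_2$ and
$$E_d=\{x_3\cdots x_k\,x_1x_2\,x_{k+1}\cdots x_d\mid 3\leq k\leq d\}.$$
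Let $B_{1^0}$ consist of the empty word, let $B_1=\{x_1\}$, and define
\begin{align*}
B_{1^d}&=x_1*B_{1^{d-1}}\ \cup\ x_2*B_{1^{d-1}}\ \cup\ E_d
\qquad(d\geq2),\\
B_{31^s}&=x_1^2\,(B_{1^{s+1}}\setminus x_1*B_{1^s}),\\
B_{3^21^s}&=\un{w}*B_{1^s}\ \cup\ x_1^2x_2^2E_{s+2},\\
B_{3^31^s}&=\un{w}*B_{31^s}\ \cup\
\{x_1^2x_2^2x_3^2\,x_1x_2\cdots x_{s+3}\},\\
B_{3^r1^s}&=\un{w}*B_{3^{r-2}1^s}\qquad(r\geq4).
\end{align*}
The set $B_{3^r2^s1^l}$ is obtained from $B_{3^r1^{s+l}}$ by
substituting $x_i^2$ for $x_i$, where $r<i\leq r+s$. These are the sets
of~\cite{L2}, written recursively.

\begin{theo}\label{p3}
Let $p=3$ and $\De=3^r2^s1^l$. Then $B_\De$ is a basis for $N(\De)$.
\end{theo}

We first construct a basis from commutators.

\begin{lemma}\label{comm}
In $N$, commutators commute with each other and triple commutators are
central. A product of two triple commutators is zero. A product of
double commutators and at most one triple commutator is skew-symmetric
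in all its entries.
\end{lemma}
\begin{proof}
Since $p=3$, we have $[a,b,b]=T_2(b,a)=0$. So $[a,b,c]$ is
skew-symmetric. It is a derivation in $c$, and hence also in $a$. But
in any associative algebra
$$[ae,b,c]=a[e,b,c]+[a,b,c]e+[a,b][e,c]+[a,c][e,b].$$
So the last two terms cancel, and $[a,b][c,e]$ is skew-symmetric in all
four entries. In particular, commutators commute. Thus
$[[a,b],c,e]=[c,e,[a,b]]=0$. The product $[a,b,c][e,f]$ is
skew-symmetric in $a,b,c$ and in $c,e,f$, hence in all five entries.
Longer products are handled two factors at a time. Finally,
$[a,b,c][e,f,g]=-[[a,b],[e,f]]\,[c,g]=0$.
\end{proof}

For $J=\{j_1<\cdots<j_n\}$ with $n\neq1$ put
$$\omega_J=\begin{cases}
[x_{j_1},x_{j_2}][x_{j_3},x_{j_4}]\cdots[x_{j_{n-1}},x_{j_n}],
&n\mbox{ even},\\
[x_{j_1},x_{j_2},x_{j_3}][x_{j_4},x_{j_5}]\cdots[x_{j_{n-1}},x_{j_n}],
&n\mbox{ odd}.
\end{cases}$$
Here $\omega_\emptyset=1$ is the unity of $K\oplus N$.

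\begin{lemma}\label{nonzero}
Every $\omega_J$ is non-zero.
\end{lemma}
\begin{proof}
Up to renaming, a product of the first kind is a factor of one of the
second kind. So let $J=\{1,\ldots,n\}$ with $n$ odd. We construct a
linear map $\Phi$ on multilinear words that kills the defining
relations but not $\omega_J$. A bar denotes the image in the exterior
algebra on the letters.

If $w$ is an arrangement of $x_{i_1},x_{i_2},x_{i_3}$, where
$i_1<i_2<i_3$, and its middle letter is $x_{i_k}$, put
$\eta(w)=k\,\ov{x_{i_1}x_{i_2}x_{i_3}}$. Modulo $3$, every permutation
of $\{1,2,3\}$ has the form $k\mapsto\varepsilon k+\mathrm{const}$,
where $\varepsilon$ is its sign. Hence, for distinct letters
$y_1,y_2,y_3$ taken in \emph{any} order,
\begin{equation}\label{affine}
\eta\Bigl(\sum_{\pi\in S_3}\gamma_\pi\,y_{\pi(1)}y_{\pi(2)}y_{\pi(3)}\Bigr)
=\Bigl(\sum_\pi\gamma_\pi\,\pi(2)\Bigr)\ov{y_1y_2y_3}
\quad\mbox{if }\sum_\pi\gamma_\pi=0.
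\end{equation}
A \emph{splitting} of a word $w$ is a pair of complementary
subsequences $w',w''$, possibly empty. Define
$$\Phi(w)=\sum_{\deg w'=3}\eta(w')\,\ov{w''}.$$
In a commutator of letters, the splittings with both parts non-empty
cancel. So in $\Phi(\omega_J)$ only whole factors can be passed to
$\eta$, and the triple commutator is the only choice of degree $3$.
By~\eqref{affine}, $\eta([x_1,x_2,x_3])=2\,\ov{x_1x_2x_3}$. Therefore
$\Phi(\omega_J)=2^{(n-1)/2}\,\ov{x_1\cdots x_n}\neq0$.

Now let $R=uT_3(a,b,c)v$ be multilinear. Then
$$\Phi(R)=\sum\eta(u'Tv')\,\ov{u''a''b''c''v''}.$$
The sum is over splittings of $u,a,b,c,v$ with $\deg(u'a'b'c'v')=3$.
Here $T$ is the sum of the six products of $a',b',c'$, each with the
sign produced by the same rearrangement of
$\ov{a''},\ov{b''},\ov{c''}$. If at most one of $a'',b'',c''$ has odd
length, then $T=T_3(a',b',c')$. This is zero when an argument is empty,
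and otherwise it is killed by $\eta$. Discard these terms.

In the remaining terms $T$ is skew-symmetric in the two or three
arguments whose complements have odd length. So its coefficients have
sum zero. Group the terms by the lengths of $u',a',b',c',v'$.
By~\eqref{affine}, the sum of a group is a scalar multiple of
$D(u)D(a)D(b)D(c)D(v)$, where $D(w)=\sum\ov{w'w''}$ is taken over the
splittings of $w$ with the prescribed lengths. If $w'$ and $w''$ both
have odd length, then $D(w)=0$. Indeed, divide $w$ into consecutive
pairs of letters. Exchanging the roles of the letters in the first
separated pair is a sign-reversing involution.

So we may assume that the arguments of $T$ with complements of odd
length have length $0$ or $2$. If two of them are empty, then $T=0$.
Otherwise, up to symmetry, $a'',b''$ have odd length, $c''$ has even
length, $\deg a'=2$ and $b'$ is empty. Then $T=[a',c']$, which is zero
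unless $\deg c'=1$.

Thus a group can survive only if $a,b,c$ have odd length and the
lengths of $a',b',c'$ are $2,0,1$ in some order. For the order $2,0,1$
we have $\eta([a',c'])=\ov{a'c'}$ and $D(c)=\ov{c}$, so the sum of the
group is
$$(-1)^{\deg u}\;\ov{u}\,D(a)\,\ov{b}\,\ov{c}\,\ov{v}.$$
By the symmetry of $R$, the order $2,1,0$ gives the same expression
with $\ov{c}\,\ov{b}=-\ov{b}\,\ov{c}$ in place of $\ov{b}\,\ov{c}$. The
surviving groups therefore cancel in pairs, and $\Phi(R)=0$.
\end{proof}

By a \emph{product} we now mean a product of letters and of double and
triple commutators of letters. Its \emph{weight} is the number of
entries inside the brackets. It has \emph{type} $J$ if these entries
are the $x_j$ with $j\in J$, each taken once, and at most one factor is
a triple commutator. A set $J\subset\{1,\ldots,d\}$ is
\emph{admissible} for $\De=3^r2^s1^l$ if $|J|\neq1$ and
$1,\ldots,r\in J$.

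\begin{prop}\label{types}
For each admissible $J$ choose any product of multidegree $\De$ and
type $J$. The chosen products form a basis for $N(\De)$.
\end{prop}
\begin{proof}
Put $P_J=x_1^{k_1}\cdots x_d^{k_d}\,\omega_J$, where $k_i=\de_i-1$ for
$i\in J$ and $k_i=\de_i$ otherwise. By Lemma~\ref{comm}, the factors of
a product commute modulo products of greater weight. Modulo those,
every product is $0$ or $\pm P_J$ with $J$ admissible, and a product of
type $J$ is $\pm P_J$. By descending induction on the weight, the
chosen products span. It remains to show that the $P_J$ are
independent.

Let $\partial_i$ be the derivation with $\partial_ix_i=1$ and
$\partial_ix_j=0$ for $j\neq i$. It acts on $K\oplus N$, because
$\partial_i(a^3)=T_2(a,\partial_ia)$ and $T_2(a,1)=3a^2=0$. It kills
all commutators of letters. In a non-trivial dependence
$\sum\gamma_JP_J=0$ take a minimal $J$ with $\gamma_J\neq0$, and apply
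$\partial_1^{k_1}\cdots\partial_d^{k_d}$ with the exponents of $P_J$.
All other terms vanish, leaving $\gamma_J\,k_1!\cdots k_d!\,\omega_J=0$.
Since all $k_i\leq2$, this contradicts Lemma~\ref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{p3}]
Put $n=s+l$. The number of admissible sets is $2^n-n$ for $r=0$,
$2^n-1$ for $r=1$, and $2^n$ for $r\geq2$. The recursion gives the same
values for $|B_\De|$. So it suffices to show that $B_\De$ spans.
By~\eqref{basic}, the substitution $x_i\mapsto x_i^2$ ($r<i\leq r+s$)
maps $N(3^r1^n)$ onto $N(\De)$. Hence we may assume that $\De=3^r1^n$.
We use induction on $d=r+n$. The case $d=1$ is clear.

\smallskip\noindent\textbf{The case of $r=0$.}
Let $V\subset N(1^d)$ be spanned by the words beginning with $x_1$ or
$x_2$. By induction, $B_{1^d}\setminus E_d$ spans $V$. A product of
type $J$ can be chosen to begin with $x_1$, $x_2$ or $[x_1,x_2]$,
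unless $J=\{1,2,k\}$ with $k\geq3$. So $V$ has codimension at most
$d-2$.

For $k\geq3$ define a linear form as follows. Erase all letters except
$x_1,x_2,x_k$ by means of the $\partial_i$, and subtract the
coefficient of $x_kx_2x_1$ from that of $x_kx_1x_2$. This form vanishes
on $V$. On $x_3\cdots x_jx_1x_2x_{j+1}\cdots x_d$ it equals $1$ if
$k\leq j$ and $0$ otherwise. So the $d-2$ words of $E_d$ are
independent modulo $V$, and $B_{1^d}$ spans.

\smallskip\noindent\textbf{The case of $r=1$.}
All products in Proposition~\ref{types} can be chosen to begin with
$x_1^2$. So $x_1^2B_{1^d}$ spans. Dropping the words that begin with
$x_1^3$ leaves $B_\De$.

\smallskip\noindent\textbf{The case of $r=2$.}
By~\eqref{basic}, $x^2y[x,y]=-2x^2y^2x=x^2y^2x$. Since
$[x,y][a,y]=0$, it follows that
\begin{equation}\label{move}
x^2y^2xay=x^2y^2xya.
\end{equation}
As in the previous case, $x_1^2x_2^2B_{1^d}$ spans. Its words that
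begin with $x_1^2x_2^3$ are zero. Those that begin with $x_1^2x_2^2x_1$
lie in the span of $\un{w}*B_{1^n}$, by~\eqref{move}. The rest form
$x_1^2x_2^2E_d$.

\smallskip\noindent\textbf{The case of $r\geq3$.}
We have $\un{w}=x_1^2x_2^2[x_1,x_2]$. So, by induction, the span of
$\un{w}*B_{3^{r-2}1^n}$ contains a product of every admissible type $J$
with $|J|\geq4$. For $r\geq4$ there are no other types. For $r=3$ only
$J=\{1,2,3\}$ remains. Write $x,y,z$ for $x_1,x_2,x_3$. Expanding
$x^2y^2\,T_3(x,y,z^2)\,z=0$ with the help of~\eqref{move} gives
$x^2y^2z^2(x\circ y)z=0$. Hence
$$x^2y^2z^2[x,y,z]=x^2y^2z^2[x,y]z=2\,x^2y^2z^2xyz.$$
Thus the last word of $B_{3^31^n}$ is a non-zero multiple of a product
of type $\{1,2,3\}$, and $B_\De$ spans.
\end{proof}

\end{document}
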